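\documentclass[11pt,oneside,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Example}[Definition]{Example}
\newtheorem{Remark}[Definition]{Remark}
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem*{MainTheorem}{Main Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Corollary}[Definition]{Corollary}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Problem}[Definition]{Problem}

\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\Bbbk}
\newcommand{\Be}{\boldsymbol{e}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
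\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CV}{\mathcal{V}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}

\title[Twisted generalized Weyl algebras for arbitrary automorphisms]{Classification of twisted generalized Weyl algebras for arbitrary automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the regular consistent twisted generalized Weyl algebras over polynomial and Laurent polynomial rings up to graded isomorphism. The ground field, the rank, the automorphisms and the parameter matrix are arbitrary. The case of translations of a polynomial ring in characteristic zero is due to Hartwig and Rosso. The classification rests on a canonical decomposition, valid over any Krull domain, of the divisors of a solution to the consistency equations into higher spin $6$-vertex configurations on cylinders and tori. Over a completely arbitrary base ring, we prove that a tuple of regular central elements is a solution exactly when, in a split extension of the ring, it is a product of rank two solutions defined by lattice paths. The extension cannot be avoided in general. Finally, the binary consistency equation implies the ternary one over every polynomial ring, and implies it up to a sign over every domain. The sign can be $-1$ already over $\C[u^{\pm1}]$.
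\end{abstract}

\maketitle

\section{Introduction and motivation}

\emph{Twisted generalized Weyl algebras} (TGWAs) were defined by Mazorchuk and Turowska \cite{MT1999,MT2002} as an extension of the generalized Weyl algebras of Bavula \cite{Bav1992}. Among them are multiparameter quantized Weyl algebras \cite{FH2012b} and many primitive quotients of enveloping algebras \cite{HS2016}. A TGWA is built from a base ring, commuting automorphisms, central elements and a matrix of scalars. When the central elements are regular, Futorny and Hartwig \cite{FH2012a} showed that the base ring embeds in the algebra precisely when two systems of equations hold. Listing the TGWAs over a given ring therefore comes down to the following problem.

\begin{Problem}\label{prob}
Let $R$ be an algebra over a commutative ring $\K$, and let $\si_1,\ldots,\si_n$ be commuting $\K$-algebra automorphisms of $R$. Determine the tuples $p=(p_1,\ldots,p_n)$ of regular central elements of $R$, and the scalars $\mu_{ij}\in\K^\times$, for which
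\begin{subequations}\label{eq:cons}
\begin{align}
\si_j(p_i)\,\si_i(p_j)&=\mu_{ij}\mu_{ji}\,p_ip_j &&(i\neq j),\label{eq:binary}\\
\si_j\si_k(p_i)\,p_i&=\si_j(p_i)\,\si_k(p_i) &&(i,j,k\text{ distinct}).\label{eq:ternary}
\end{align}
\end{subequations}
\end{Problem}

We call \eqref{eq:binary} the \emph{binary} and \eqref{eq:ternary} the \emph{ternary} equation. For $\mu_{ij}=1$ and two translations of $\C[u]$, Hartwig and Rosso \cite{HR2016} solved the problem by means of lattice paths on a cylinder. Hartwig \cite{Har2018} related these solutions to higher spin $6$-vertex configurations. The most general classification known to us is the Main Theorem of \cite{HR2020}, which treats $n$ translations of $\K[u_1,\ldots,u_m]$ over a field of characteristic zero. There, each nontrivial orbit of irreducible polynomials involves at most two indices and carries one vertex configuration, and the ternary equation is redundant. The cases of positive characteristic and of Laurent polynomial rings are posed as questions in \cite{HR2020}, and the case $\mu_{ij}\mu_{ji}\neq1$ is posed in \cite{HR2016}.

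This paper answers these questions for arbitrary automorphisms. The statement of \cite{HR2020} does not carry over, because a single orbit may involve more than two indices (Example \ref{ex:charp}). Its replacement is a canonical splitting of each $p_i$. Over a unique factorization domain (UFD), the part of $p_i$ that interacts with the index $j$ is
\begin{equation}\label{eq:gcd}
p_i\big/\gcd\{\si_j^a(p_i)\mid a\in\Z\}.
\end{equation}
We first prove, over any Krull domain, that the divisors of these parts form $\binom n2$ independent vertex configurations (Theorems \ref{thm:split} and \ref{thm:vertex}). Next we pass from divisors to elements. For a UFD whose units are scalars, such as a polynomial ring, every family of configurations occurs and the ternary equation is redundant (Theorem \ref{thm:ufd}). For a Laurent polynomial ring, one adds an explicit linear system and at most $\binom n3$ sign conditions (Theorem \ref{thm:laurent}). In both cases we determine when two of the algebras are graded isomorphic.

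One would like to say that every solution over every ring is a product of rank two solutions. This is false (Example \ref{ex:noproduct}). Our last result, Theorem \ref{thm:general}, shows that it becomes true, with no hypothesis on $R$, after passing to a larger ring that contains $R$ as a direct summand. The factors are again given by lattice paths. The results are collected in the Main Theorem in Section \ref{sec:main}.

\subsection*{Future directions}
Theorem \ref{thm:general} produces every solution over every ring, but it is not a bijective parametrization. Even for a Krull domain, such a parametrization depends on the class group and on the action on the units, and we make it explicit only for the two classes above. It would be interesting to do so for other normal affine varieties. As in \cite{HR2020}, we classify algebras in terms of orbits under $\Aut_\K(R)$ and give no normal forms for these orbits. We do not consider ungraded isomorphisms, or elements $p_i$ that are zero divisors.

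\section{Twisted generalized Weyl algebras and their graded isomorphisms}

Throughout, $n\ge2$, $\K$ is a nonzero commutative ring, $R\supseteq\K$ is a $\K$-algebra, and $\si=(\si_1,\ldots,\si_n)$ is a tuple of commuting $\K$-algebra automorphisms of $R$. We write $\Be_1,\ldots,\Be_n$ for the standard basis of $\Z^n$, and $\si^g=\si_1^{g_1}\cdots\si_n^{g_n}$ for $g\in\Z^n$.

\subsection{Definitions}

\begin{Definition}
Let $p_1,\ldots,p_n$ be central in $R$, and let $\mu=(\mu_{ij})_{i\ne j}$ have entries in $\K^\times$. Let $\CC_\mu(R,\si,p)$ be the $\K$-algebra generated by $R$ and $X_1^\pm,\ldots,X_n^\pm$ with the relations
\begin{equation}\label{eq:rels}
X_i^\pm r=\si_i^{\pm1}(r)X_i^\pm,\quad X_i^+X_i^-=p_i,\quad X_i^-X_i^+=\si_i^{-1}(p_i),\quad X_i^+X_j^-=\mu_{ij}X_j^-X_i^+
\end{equation}
for $r\in R$ and $i\neq j$. It is $\Z^n$-graded by $\deg R=0$ and $\deg X_i^\pm=\pm\Be_i$. The TGWA $\CA_\mu(R,\si,p)$ is its quotient by the largest graded ideal with trivial degree zero part. It is \emph{regular} if no $p_i$ is a zero divisor, and \emph{consistent} if the canonical map from $R$ is injective.
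\end{Definition}

The element $t_i$ of \cite{FH2012a} is $\si_i^{-1}(p_i)$, and the polynomial called $p_i$ in \cite{HR2020} is our $\si_i^{-1/2}(p_i)$. Our normalization avoids square roots of automorphisms, which need not exist.

\begin{Theorem}[{\cite[Theorem A]{FH2012a}}]\label{thm:FH}
A regular TGWA is consistent if and only if \eqref{eq:cons} holds.
\end{Theorem}

\subsection{Graded isomorphisms}

The next statement extends \cite[Proposition 2.6]{HR2020}, by the same method, to arbitrary units and arbitrary $\mu$.

\begin{Proposition}\label{prop:iso}
Let $A=\CA_\mu(R,\si,p)$ and $A'=\CA_{\mu'}(R',\si',p')$ be regular and consistent, with $R$ and $R'$ commutative. They are isomorphic as graded $\K$-algebras if and only if there are a $\K$-algebra isomorphism $\psi:R\to R'$ and units $a_i,b_i$ of $R'$ such that
\begin{equation}\label{eq:iso}
\psi\si_i=\si_i'\psi,\qquad \psi(p_i)=a_ib_ip_i',\qquad
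\mu_{ij}=\mu'_{ij}\,\frac{\si_j'(a_i)\,\si_i'(b_j)}{a_ib_j}\quad(i\ne j).
\end{equation}
\end{Proposition}

\begin{proof}
We recall why $A_0=R$ and $A_{\pm\Be_i}=RX_i^\pm=X_i^\pm R$ (see \cite[Lemma 3.2]{Har2006}). If some index occurs with both signs in a word, take a shortest subword of the form $X_k^{\pm}wX_k^{\mp}$. The last relation in \eqref{eq:rels} moves the letters of $w$ with sign $\mp$ out to the left and the others out to the right. The word can then be shortened. So $A$ is spanned over $R$ by words in which each index has only one sign, and the claim follows.

Since $X_i^+X_i^-$ is regular in $R$, the element $X_i^+$ is a basis of $A_{\Be_i}$ as a left $R$-module, and $X_i^-$ is a basis of $A_{-\Be_i}$ as a right $R$-module. Denote the generators of $A'$ by $Y_i^\pm$. A graded isomorphism therefore has the form
\[
r\mapsto\psi(r),\qquad X_i^+\mapsto a_iY_i^+,\qquad X_i^-\mapsto Y_i^-b_i
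\]
with $\psi$ an isomorphism and $a_i,b_i$ units. The first two relations in \eqref{eq:rels} give the first two conditions in \eqref{eq:iso}. The last relation gives
\[
Y_j^-\big(\mu'_{ij}\si'_j(a_i)\si'_i(b_j)-\mu_{ij}a_ib_j\big)Y_i^+=0 .
\]
Multiplying by $Y_j^+$ on the left and by $Y_i^-$ on the right, and cancelling $p'_jp'_i$, gives the third condition.

Conversely, under \eqref{eq:iso} the displayed assignment respects \eqref{eq:rels}, and so does the assignment defined by $\psi^{-1}$, $\psi^{-1}(a_i^{-1})$ and $\psi^{-1}(b_i^{-1})$. We obtain a graded isomorphism $\CC_\mu(R,\si,p)\to\CC_{\mu'}(R',\si',p')$, which descends to the TGWAs.
\end{proof}

\subsection{The ternary equation up to a sign}

Let $Q\supseteq R$ be the localization of $R$ at its regular central elements. The maps $\Delta_jf=\si_j(f)/f$ are commuting endomorphisms of the group of central units of $Q$.

\begin{Definition}
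A tuple $p$ of central units of $Q$ is a \emph{binary solution} if
\[
\la_{ij}(p):=\Delta_jp_i\cdot\Delta_ip_j\in\K^\times\qquad\text{for all }i\neq j.
\]
It is a \emph{solution} if moreover $\Delta_j\Delta_kp_i=1$ for distinct $i,j,k$. It is \emph{in $R$} if its entries lie in $R$. A \emph{rank two solution} with index set $\{i,j\}$ is a binary solution with $p_k=1$ for all $k\neq i,j$.
\end{Definition}

Thus Problem \ref{prob} asks for the solutions in $R$, and the admissible $\mu$ are those with $\mu_{ij}\mu_{ji}=\la_{ij}(p)$. Solutions form a group under entrywise multiplication, as do binary solutions, and each $\la_{ij}$ is multiplicative. A rank two solution is indeed a solution, because $\Delta_kp_i$ and $\Delta_kp_j$ are scalars for $k\neq i,j$.

\begin{Lemma}\label{lem:sign}
Let $p$ be a binary solution and let $i,j,k$ be distinct. Then $\ep_{ijk}(p):=\Delta_j\Delta_kp_i$ is symmetric in $i,j,k$, and $\ep_{ijk}(p)^2=1$. In particular $\ep_{ijk}(p)=\pm1$ when $R$ is a domain.
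\end{Lemma}

\begin{proof}
Put $a=\Delta_j\Delta_kp_i$, $b=\Delta_i\Delta_kp_j$ and $c=\Delta_i\Delta_jp_k$. Applying $\Delta_k$ to the scalar $\la_{ij}(p)$ gives $ab=1$. Likewise $bc=ca=1$. Hence $a=b=c$ and $a^2=1$.
\end{proof}

\section{Reduction to rank two}\label{sec:reduction}

In Sections \ref{sec:reduction}--\ref{sec:elements}, $R$ is a Krull domain, for instance a UFD or a normal noetherian domain. Then $Q$ is its field of fractions. Let $\CP$ be the set of height one primes of $R$, and let $\Div R$ be the group of finitely supported functions $\CP\to\Z$, with $(\si^gL)(x)=L(\si^{-g}x)$. The divisor map $\dv:Q^\times\to\Div R$ is equivariant and has kernel $R^\times$. An element lies in $R$ exactly when its divisor is effective, that is, nonnegative.

Put $D_j=\si_j-1$ on $\Div R$. We call $L=(L_1,\ldots,L_n)\in(\Div R)^n$ a \emph{divisorial solution} if
\begin{equation}\label{eq:divisorial}
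D_jL_i+D_iL_j=0\qquad(i\ne j).
\end{equation}
If $p$ is a binary solution, then $\dv p=(\dv p_1,\ldots,\dv p_n)$ is a divisorial solution.

Writing a function killed by $D_jD_k$ as a sum of invariant functions is an instance of the periodic decomposition problem; see \cite{FR2007}. We need a decomposition that is canonical and preserves positivity. For a divisor $L$ define
\[
(\pi_jL)(x)=\begin{cases}\min_{a\in\Z}L(\si_j^ax)&\text{if the $\si_j$-orbit of $x$ is finite,}\\ 0&\text{otherwise.}\end{cases}
\]
This is again finitely supported. For effective $L$ it is the infimum of the divisors $\si_j^aL$, so $L-\pi_jL$ corresponds to \eqref{eq:gcd}.

\begin{Lemma}\label{lem:pi}
Let $L,L'\in\Div R$.
\begin{enumerate}[{\rm (a)}]
\item $\pi_j$ commutes with every $\si^g$, and $\pi_jL$ is fixed by $\si_j$. If $L\geq0$, then $0\le\pi_jL\le L$.
\item If $\si_j$ fixes $L'$, then $\pi_j(L+L')=\pi_jL+L'$.
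\item If $D_jD_kL=0$, then $\si_k$ fixes $L-\pi_jL$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (a) is clear from the definition. In (b), $L'$ is constant on each $\si_j$-orbit, and it vanishes on the infinite ones because its support is finite. In (c), the divisor $\si_kL-L$ is fixed by $\si_j$. So (a) and (b) give $\si_k\pi_jL=\pi_j\si_kL=\pi_jL+\si_kL-L$.
\end{proof}

For indices $i,j$, possibly equal, let $G_{ij}\subseteq\Z^n$ be the subgroup generated by the $\Be_k$ with $k\notin\{i,j\}$.

\begin{Theorem}\label{thm:split}
A tuple $L\in(\Div R)^n$ is a divisorial solution if and only if $L_i=\sum_{j=1}^nL_{ij}$ for divisors $L_{ij}$ such that
\begin{enumerate}[{\rm (i)}]
\item $L_{ij}$ is fixed by $G_{ij}$ for all $i,j$;
\item $D_jL_{ij}+D_iL_{ji}=0$ for $i\neq j$;
\item $\pi_jL_{ij}=0$ for $i\neq j$.
\end{enumerate}
The $L_{ij}$ are unique, and $L_{ij}=L_i-\pi_jL_i$ for $i\neq j$. All the $L_i$ are effective if and only if all the $L_{ij}$ are.
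\end{Theorem}

\begin{proof}
Suppose that such $L_{ij}$ exist, and let $i\neq j$. By (i), $\si_j$ fixes $L_i-L_{ij}$. Hence $D_jL_i=D_jL_{ij}$, and (ii) gives \eqref{eq:divisorial}. Moreover, Lemma \ref{lem:pi}(b) and (iii) give $\pi_jL_i=L_i-L_{ij}$. This determines $L_{ij}$ for $j\ne i$, and therefore also $L_{ii}$.

Conversely, let $L$ be a divisorial solution. The argument of Lemma \ref{lem:sign}, written additively, gives $2D_jD_kL_i=0$ for distinct $i,j,k$. Since $\Div R$ is torsion-free, $D_jD_kL_i=0$. Define
\[
L_{ij}=L_i-\pi_jL_i\quad(j\neq i),\qquad L_{ii}=L_i-\sum_{j\ne i}L_{ij}.
\]
For $j\neq i$, property (i) is Lemma \ref{lem:pi}(c), property (ii) holds because $D_jL_{ij}=D_jL_i$, and property (iii) follows from Lemma \ref{lem:pi}(b). For each $j\neq i$ we also have $L_{ii}=\pi_jL_i-\sum_{k\neq i,j}L_{ik}$, and $\si_j$ fixes every term on the right. So (i) holds for $L_{ii}$.

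If all the $L_{ij}$ are effective, then so are the $L_i$. Assume that $L_i\geq0$. Then $L_{ij}\geq0$ for $j\ne i$ by Lemma \ref{lem:pi}(a). For a set $J$ of indices different from $i$, put $L^J=L_i-\sum_{j\in J}L_{ij}$. If $k\notin J\cup\{i\}$, then $\si_k$ fixes $\sum_{j\in J}L_{ij}$, so
\[
\pi_kL^J=\pi_kL_i-\sum_{j\in J}L_{ij}=L^{J\cup\{k\}}.
\]
As $\pi_k$ preserves effectivity, every $L^J$ is effective by induction on $|J|$. In particular $L_{ii}\geq0$.
\end{proof}

\section{Divisorial solutions via higher spin $6$-vertex configurations}

\subsection{Vertex data}

For $i\neq j$ we define a directed graph $\Gamma_{ij}=\Gamma_{ji}$. Its vertices are the finite $G_{ij}$-orbits in $\CP$. Two arrows leave each vertex $v$: an arrow $v\to\si_jv$ of \emph{type $i$}, and an arrow $v\to\si_iv$ of \emph{type $j$}. Each connected component is the quotient of the square lattice $\Z^2$ by the stabilizer of a vertex, so it is a plane, a cylinder or a torus.

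A \emph{cycle} is a nonempty closed directed path that visits no vertex twice. It is \emph{straight} if all its arrows have the same type. We identify a finite subset of $\CP$ with the divisor that is the sum of its elements.

\begin{Definition}\label{def:datum}
A \emph{configuration} on $\Gamma_{ij}$ is a finitely supported integer-valued function on the arrows which satisfies the \emph{ice rule}: at each vertex, the values on the two incoming arrows and the values on the two outgoing arrows have the same sum. It is \emph{reduced} if its minimum on every straight cycle is $0$.

A \emph{vertex datum} $\CV$ consists of a reduced configuration on $\Gamma_{ij}$ for each $i<j$, together with a finitely supported integer-valued function on the set of finite $G_{ii}$-orbits for each $i$. It is \emph{positive} if all its values are nonnegative.
\end{Definition}

Nonnegative configurations are the higher spin $6$-vertex configurations of \cite{Har2018,HR2020}, here placed on more general graphs. Such a configuration is reduced when its support contains no straight cycle. Negative values will account for solutions with denominators. Note that the different parts of a vertex datum are chosen independently of each other.

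Given $\CV$ and $i\ne j$, let $L_{ij}=\sum_vm_vv$, where $m_v$ is the value on the arrow of type $i$ leaving the vertex $v$ of $\Gamma_{ij}$. Let $L_{ii}$ be the prescribed linear combination of finite $G_{ii}$-orbits. Put $L_i(\CV)=\sum_jL_{ij}$.

\begin{Theorem}\label{thm:vertex}
The map $\CV\mapsto L(\CV)$ is a bijection from vertex data to divisorial solutions. Positive data correspond to effective solutions.
\end{Theorem}

\begin{proof}
A divisor is fixed by a subgroup of $\Z^n$ exactly when it is an integer combination of finite orbits of that subgroup. So for $i\neq j$, the pairs $(L_{ij},L_{ji})$ satisfying Theorem \ref{thm:split}(i) are the finitely supported functions on the arrows of $\Gamma_{ij}$. At a prime $x$ in a vertex $v$, condition (ii) reads
\[
L_{ij}(\si_j^{-1}x)+L_{ji}(\si_i^{-1}x)=L_{ij}(x)+L_{ji}(x),
\]
which is the ice rule at $v$. The $\si_j$-orbit of $x$ is finite exactly when $v$ lies on a straight cycle of type $i$, and $(\pi_jL_{ij})(x)$ is then the minimum on that cycle. At primes lying in no vertex, (ii) and (iii) hold trivially. Thus (ii) and (iii) say that the function is a reduced configuration. Now apply Theorem \ref{thm:split}.
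\end{proof}

Any configuration on $\Gamma_{ij}$, reduced or not, defines in the same way a divisorial solution whose entries other than the $i$th and $j$th are zero. Let $L^\gamma$ be the one defined by the indicator function of a cycle $\gamma$. A nonzero effective divisorial solution is \emph{irreducible} if it is not the sum of two nonzero effective ones.

\begin{Corollary}\label{cor:cycles}
The irreducible divisorial solutions are exactly the $L^\gamma$, where $\gamma$ is a cycle in some $\Gamma_{ij}$. Every effective divisorial solution is a sum of these.
\end{Corollary}

\begin{proof}
By the ice rule, a path in the support of a nonnegative configuration can always be continued inside the support. So a nonempty support contains a cycle, which we may subtract. Also, a finite $G_{ii}$-orbit placed in the $i$th entry equals $L^\gamma$ for a straight cycle $\gamma$ of type $i$ in $\Gamma_{ij}$, for any $j\neq i$. With Theorem \ref{thm:vertex}, this proves the second statement.

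It remains to show that $L^\gamma$ is irreducible. Let $L$ be a divisorial solution with $0\le L\le L^\gamma$. For $k\ne i,j$ we have $L_k=0$, so $\si_k$ fixes $L_i$ and $L_j$ by \eqref{eq:divisorial}. Hence $L$ comes from a configuration supported on $\gamma$. By the ice rule it is constant along $\gamma$, so $L$ is $0$ or $L^\gamma$.
\end{proof}

\subsection{Orbital solutions}

Equation \eqref{eq:divisorial} splits over the $\Z^n$-orbits in $\CP$. The solutions on a single orbit are as follows.

\begin{Proposition}\label{prop:orbits}
Let $\CO\subseteq\CP$ be an orbit, and let $I$ be the set of $i$ such that $\si_i$ has infinite order on $\CO$. Let $\Gamma_{ij}(\CO)$ be the part of $\Gamma_{ij}$ whose vertices lie in $\CO$. Consider the effective divisorial solutions $L$ supported on $\CO$.
\begin{enumerate}[{\rm (a)}]
\item If $I=\emptyset$, then all $\binom n2$ graphs $\Gamma_{ij}(\CO)$ are tori, and the $L$ correspond to the positive vertex data supported on $\CO$.
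\item If $I=\{i\}$, then $L_k=0$ for $k\ne i$, and $L_i$ is any effective $G_{ii}$-fixed divisor on $\CO$.
\item If $I=\{i,j\}$ with $i\ne j$, then the $L$ are the nonnegative configurations on $\Gamma_{ij}(\CO)$. A nonzero one exists if and only if $\si_i^a\si_j^b$ acts trivially on $\CO$ for some $a,b>0$. In that case $\Gamma_{ij}(\CO)$ is a cylinder.
\item If $|I|\geq3$, then $L=0$.
\end{enumerate}
\end{Proposition}

\begin{proof}
The graph $\Gamma_{ij}(\CO)$ is nonempty exactly when $I\subseteq\{i,j\}$, and it is then connected. If $I=\emptyset$, it is finite. Together with Theorem \ref{thm:vertex} and Corollary \ref{cor:cycles}, this gives (a), (d) and the first claim in (c).

Suppose that a cycle applies $\si_i$ a total of $a$ times and $\si_j$ a total of $b$ times. Then $\si_i^a\si_j^b$ preserves a nonempty finite subset of $\CO$, so a positive power of it acts trivially on $\CO$. In case (b) this forces $a=0$, so every cycle is straight of type $i$. In case (c) it forces $a,b>0$. The stabilizer of a vertex in $\Z^2$ is then nonzero and of infinite index, so the graph is a cylinder. Conversely, if $\si_i^a\si_j^b$ acts trivially with $a,b>0$, then the graph has a closed path, hence a cycle.
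\end{proof}

\section{Polynomial and Laurent polynomial rings}\label{sec:elements}

Let $L$ be a divisorial solution. For $L$ to come from a binary solution, each $L_i$ must be principal, say $L_i=\dv f_i$. Then $\Delta_jf_i\cdot\Delta_if_j$ is a unit. The binary solutions with divisor $L$ are the tuples $(r_if_i)$ with $r_i\in R^\times$ and
\begin{equation}\label{eq:units}
\Delta_jr_i\cdot\Delta_ir_j=(\Delta_jf_i\cdot\Delta_if_j)^{-1}\quad\text{in }R^\times/\K^\times\qquad(i\neq j).
\end{equation}
The solutions among them are selected by the $\binom n3$ signs of Lemma \ref{lem:sign}. We now make these conditions explicit for two classes of rings.

\subsection{Factorial rings with scalar units}

\begin{Theorem}\label{thm:ufd}
Let $R$ be a UFD with $R^\times=\K^\times$.
\begin{enumerate}[{\rm (a)}]
\item The rule $\dv p=L(\CV)$ is a bijection between binary solutions modulo $(\K^\times)^n$ and vertex data. The binary solutions in $R$ correspond to the positive data.
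\item Every binary solution $p$ is a product of rank two solutions, which can be taken in $R$ if $p$ is in $R$. In particular $p$ satisfies the ternary equation.
\item Let $\gamma$ be a cycle in $\Gamma_{ij}$ which starts at the vertex $\dv f$ and applies $\si_i$ a total of $a$ times and $\si_j$ a total of $b$ times. If $\dv p=L^\gamma$, then for distinct $k,l\notin\{i,j\}$,
\[
\la_{ij}(p)=\frac{\si_i^a\si_j^b(f)}{f},\qquad \la_{ik}(p)=(\Delta_kf)^b,\qquad\la_{jk}(p)=(\Delta_kf)^a,\qquad\la_{kl}(p)=1.
\]
\end{enumerate}
\end{Theorem}

\begin{proof}
(a) Every divisor is principal and \eqref{eq:units} is vacuous. So the claim follows from Theorem \ref{thm:vertex}.

(b) By Theorem \ref{thm:split}, $\dv p$ is a sum of divisorial solutions with at most two nonzero entries, namely $(L_{ij},L_{ji})$ or $L_{ii}$. They are effective if $p$ is in $R$. By (a), each is the divisor of a rank two solution. The product of these differs from $p$ by a tuple of scalars, which is also a product of rank two solutions.

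(c) Let $\tau_1,\ldots,\tau_{a+b}$ be the automorphisms applied along $\gamma$, and put $f_0=f$ and $f_s=\tau_s(f_{s-1})$. Up to scalars, $p_i$ is the product of the $f_{s-1}$ over the $b$ arrows of type $i$, and $p_j$ is their product over the $a$ arrows of type $j$. The other entries are scalars. Thus $\la_{ij}(p)=\prod_sf_s/f_{s-1}=f_{a+b}/f$. Since $\si_k$ fixes $\dv f$, the element $\Delta_kf$ is a scalar, so it equals $\Delta_kf_s$ for every $s$. The other formulas follow.
\end{proof}

The solutions in (c) generalize the fundamental solutions of \cite{HR2016}. By Corollary \ref{cor:cycles} and multiplicativity, part (c) gives $\mu_{ij}\mu_{ji}$ for every solution in $R$.

\begin{Corollary}\label{cor:classes}
Let $R$ be a UFD with $R^\times=\K^\times$. Consider the triples $\big(\si,\CV,(\mu_{ij})_{i<j}\big)$, where $\si$ is a commuting $n$-tuple in $\Aut_\K(R)$, $\CV$ is a positive vertex datum for $\si$, and the $\mu_{ij}\in\K^\times$ are arbitrary. Let $\psi\in\Aut_\K(R)$ act by conjugating $\si$, transporting $\CV$ and fixing the $\mu_{ij}$. Then the orbits are in bijection with the graded isomorphism classes of regular consistent TGWAs of rank $n$ over $R$.
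\end{Corollary}

\begin{proof}
By Theorems \ref{thm:FH} and \ref{thm:ufd}, the triples parametrize the regular consistent data $(\si,p,\mu)$ up to rescaling of $p$, with $\mu_{ji}=\la_{ij}(p)/\mu_{ij}$. In Proposition \ref{prop:iso} the $a_i$ and $b_i$ are scalars, so the last condition in \eqref{eq:iso} says $\mu=\mu'$.
\end{proof}

\subsection{Laurent polynomial rings}

Let $\K$ be a field and $R=\K[u_1^{\pm1},\ldots,u_m^{\pm1}]$. The units of $R$ are the nonzero scalar multiples of the monomials $u^d$, $d\in\Z^m$. Hence
\[
\si_i(u^d)=\chi_i(d)\,u^{M_id}
\]
for some $M_i\in\GL_m(\Z)$ and some homomorphisms $\chi_i:\Z^m\to\K^\times$.

If $f\in R$ is a unit or is irreducible, let $c(f)\in\Q^m$ be the average of the exponents of the monomials occurring in $f$. Multiplication by $u^d$ adds $d$ to $c(f)$. By unique factorization, $c$ therefore extends to a homomorphism $c:Q^\times\to\Q^m$. It satisfies $c(\si_if)=M_ic(f)$, since this holds for units and for irreducible elements. For a divisor $L$, the set
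\[
C(L)=\{c(f)\mid \dv f=L\}
\]
is a coset of $\Z^m$ in $\Q^m$.

\begin{Theorem}\label{thm:laurent}
The rule $\dv p_i=L_i(\CV)$, $c(p_i)=v_i$ is a bijection between the binary solutions in $R$ modulo $(\K^\times)^n$ and the pairs $(\CV,v)$, where $\CV$ is a positive vertex datum, $v_i\in C(L_i(\CV))$, and
\begin{equation}\label{eq:linear}
(M_j-1)v_i+(M_i-1)v_j=0\qquad(i\ne j).
\end{equation}
For distinct $i,j,k$ and any $w\in C(L_{ik})$, the sign of Lemma \ref{lem:sign} is
\begin{equation}\label{eq:sign}
\ep_{ijk}(p)=\chi_j\big((M_k-1)(v_i-w)\big)\,\chi_k\big((M_j-1)w\big).
\end{equation}
So $p$ is a solution if and only if the right side of \eqref{eq:sign} is $1$ for all $i<j<k$.

Two of the resulting TGWAs are graded isomorphic if and only if their data $(\si,\CV,v,\mu)$ are related by an element of $\Aut_\K(R)$ followed by a substitution
\[
v_i\mapsto v_i+d_i+d_i',\qquad \mu_{ij}\mapsto\mu_{ij}\,\chi_j(d_i)\chi_i(d_j'),
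\]
where $d_i,d'_i\in\Z^m$ and $(M_j-1)d_i+(M_i-1)d'_j=0$ for all $i\neq j$.
\end{Theorem}

\begin{proof}
An element $f\in Q^\times$ is a scalar if and only if $\dv f=0$ and $c(f)=0$. Hence $p_i$ is determined up to a scalar by its divisor and $v_i$. For the same reason, $\Delta_jp_i\cdot\Delta_ip_j$ is a scalar exactly when \eqref{eq:divisorial} and \eqref{eq:linear} hold. Theorem \ref{thm:vertex} now gives the bijection.

Write $p_i=qr$ with $\dv r=L_{ik}$ and $c(r)=w$. By Theorem \ref{thm:split}, $\si_k$ fixes $\dv q$ and $\si_j$ fixes $\dv r$. So $\Delta_kq$ and $\Delta_jr$ are units, with exponents $(M_k-1)(v_i-w)$ and $(M_j-1)w$. In particular these vectors are integral. It follows that $\ep_{ijk}(p)=\Delta_j(\Delta_kq)\cdot\Delta_k(\Delta_jr)$ is the right side of \eqref{eq:sign} times a monomial. The monomial is $1$ by Lemma \ref{lem:sign}.

The last statement is Proposition \ref{prop:iso} with $a_i\in\K^\times u^{d_i}$ and $b_i\in\K^\times u^{d'_i}$.
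\end{proof}

\begin{Corollary}\label{cor:quantum}
Suppose that each $\si_i$ multiplies each variable by a scalar. Then $p$ is a solution in $R$ if and only if $\dv p=L(\CV)$ for a positive vertex datum $\CV$. In particular the binary equation implies the ternary equation.
\end{Corollary}

\begin{proof}
All $M_i$ equal $1$, so \eqref{eq:linear} is vacuous and all the signs \eqref{eq:sign} are $1$.
\end{proof}

\section{Arbitrary base rings}

We now drop all assumptions on the $\K$-algebra $R$. There are no prime factors to work with, so instead of counting lattice paths we give them weights in a ring.

\subsection{Staircase weights}

For $i\neq j$, a \emph{step} in the plane $\Z\Be_i\oplus\Z\Be_j$ is an arrow $x\to x+\Be_j$, of \emph{type $i$}, or an arrow $x\to x+\Be_i$, of \emph{type $j$}. A \emph{staircase} is a doubly infinite path made of such steps. Straight lines are allowed. Let $\Omega_{ij}=\Omega_{ji}$ be the set of staircases in this plane, and let $\Omega$ be the disjoint union of the $\Omega_{ij}$, $i<j$. An element $g\in\Z^n$ acts on $\Omega_{ij}$ as the translation by $g_i\Be_i+g_j\Be_j$. Put
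\[
U_{ij}=\{\omega\in\Omega_{ij}\mid\omega\text{ contains the step }-\Be_j\to0\},\qquad U_i=\bigsqcup_{j\ne i}U_{ij}.
\]

\begin{Definition}
A \emph{split extension} of $(R,\si)$ is a $\K$-algebra $S\supseteq R$, with commuting automorphisms extending the $\si_i$, such that $S=R\oplus S'$ for a $\Z^n$-stable $R$-subbimodule $S'$. A \emph{staircase weight} in $S$ is a map $z$ from the subsets of $\Omega$ to the regular central elements of $S$ such that
\[
z(U\sqcup V)=z(U)z(V),\qquad z(g+U)=\si^g(z(U)).
\]
\end{Definition}

A split extension satisfies $rS\cap R=rR$ for all $r\in R$. So it creates no new divisibility among the elements of $R$, and in particular it inverts no nonunit of $R$.

\begin{Theorem}\label{thm:general}
Let $p$ be a tuple of regular central elements of $R$, and let $\mu_{ij}\in\K^\times$. The following are equivalent.
\begin{enumerate}[{\rm (i)}]
\item The equations \eqref{eq:cons} hold.
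\item There are a split extension $S$, a staircase weight $z$ in $S$, and central units $y_i\in S$ with $\si_j(y_i)=\mu_{ij}y_i$ for $j\neq i$, such that
\begin{equation}\label{eq:weight}
p_i=y_i\prod_{j\neq i}z(U_{ij})\qquad(1\le i\le n).
\end{equation}
\end{enumerate}
In this case $p$ is a product of rank two solutions in $S$. One can take $S$ commutative if $R$ is commutative, and a domain if $R$ is a domain. If all $\mu_{ij}=1$, one can take all $y_i=1$.
\end{Theorem}

\subsection{Two lemmas}

The first lemma is a finitely supported version of the standard construction of potentials from shortest paths \cite[Chapter 8]{Sch2003}.

\begin{Lemma}\label{lem:potential}
Let $N\geq1$, and let $w$ be a finitely supported integer-valued function on the steps of a plane. Suppose that its sum along every staircase lies in $N\Z_{\geq0}$. Then there is a finitely supported integer-valued function $h$ on the plane such that
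\[
w(x\to y)+h(x)-h(y)\in N\Z_{\geq0}\qquad\text{for every step }x\to y.
\]
\end{Lemma}

\begin{proof}
Call the sum of $w$ along a path its cost. Choose a finite rectangle $B$ containing both ends of every step in the support of $w$. For $y\in B$, let $h(y)$ be the least cost of a finite path that starts outside $B$ and ends at $y$. It exists because only finitely many costs occur. Put $h=0$ outside $B$.

The points of a staircase that lie in $B$ are consecutive. Hence a path from outside $B$ to $y\in B$ can be extended backwards indefinitely without changing its cost. Completing two such paths by the same continuation after $y$, we see that their costs are congruent modulo $N$. So the cost of each of them lies in $h(y)+N\Z_{\geq0}$.

Now consider a step $x\to y$. If $y\in B$, then $h(x)+w(x\to y)$ is the cost of a path from outside $B$ to $y$, and the claim follows. If $x\in B$ and $y\notin B$, then it is the cost of a path that enters and leaves $B$. This equals the cost of any staircase containing that path, so it lies in $N\Z_{\ge0}$. If $x,y\notin B$, all three terms vanish.
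\end{proof}

Let $E$ be the group of finitely supported functions $\phi:\{1,\ldots,n\}\times\Z^n\to\Z$, and let $F$ be the group of all functions $\Omega\to\Z$. The group $\Z^n$ acts on both by translation. Writing $1_U$ for the indicator function of $U$, we define equivariant homomorphisms
\[
\theta(\phi)=\sum_{i,g}\phi(i,g)\,1_{g+U_i}\in F,\qquad p^\phi=\prod_{i,g}\si^g(p_i)^{\phi(i,g)}\in Q^\times.
\]
The next lemma shows that a Laurent monomial in the $\si^g(p_i)$ whose degree is nonnegative on every staircase can be rewritten without denominators.

\begin{Lemma}\label{lem:key}
Let $p$ be a solution with all $\la_{ij}(p)=1$. Let $\phi\in E$ and $N\ge1$ be such that $\theta(\phi)$ takes values in $N\Z_{\geq0}$. Then there is $\psi\in E$ with $\psi\geq0$, $\theta(\phi)=\theta(N\psi)$ and $p^\phi=p^{N\psi}$.
\end{Lemma}

\begin{proof}
We regard steps in different planes as different. For a step $e$ of type $i$ in the plane $\Z\Be_i\oplus\Z\Be_j$, ending at $x$, put
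\[
p(e)=\si^x(p_i),\qquad w^\phi(e)=\sum_{g:\ g_i\Be_i+g_j\Be_j=x}\phi(i,g).
\]
Then $\theta(\phi)(\omega)$ is the sum of $w^\phi$ along $\omega$. Also put $s_i^\phi(a)=\sum_{g:\,g_i=a}\phi(i,g)$. For every $j\neq i$, this is the sum of $w^\phi$ along the straight staircase $a\Be_i+\Z\Be_j$ in $\Omega_{ij}$.

By the ternary equation, $\si_j^b(p_i)/p_i$ is fixed by $\si_k$ whenever $i,j,k$ are distinct. Applying the factors $\si_j^{g_j}$, $j\neq i$, one at a time, and then $\si_i^{g_i}$, we get
\[
\si^g(p_i)=\si_i^{g_i}\Big(p_i\prod_{j\neq i}\frac{\si_j^{g_j}(p_i)}{p_i}\Big).
\]
Consequently
\begin{equation}\label{eq:marginals}
p^\phi=\prod_{i,a}\si_i^a(p_i)^{(2-n)s_i^\phi(a)}\cdot\prod_e p(e)^{w^\phi(e)},
\end{equation}
where $e$ runs over the steps of all the planes.

Apply Lemma \ref{lem:potential} in each plane, and put $w'(x\to y)=w^\phi(x\to y)+h(x)-h(y)$. This function is finitely supported and takes values in $N\Z_{\geq0}$. By telescoping, $w'$ and $w^\phi$ have the same sum along every staircase. At a point $x$ of the plane $\Z\Be_i\oplus\Z\Be_j$, the product of the $p(e)$ over the two incoming steps is $\si^x(p_ip_j)$, and over the two outgoing steps it is $\si^x\big(\si_j(p_i)\si_i(p_j)\big)$. These agree by the binary equation. Hence
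\begin{equation}\label{eq:gauge}
\prod_ep(e)^{w'(e)}=\prod_ep(e)^{w^\phi(e)}.
\end{equation}

Fix $i$ and $a$. For each $j\neq i$, make a list of integers in which $b$ occurs $w'(e)/N$ times, where $e$ is the step of type $i$ ending at $a\Be_i+b\Be_j$. All these lists have the same length $s=s_i^\phi(a)/N$. Write them as $b_{j,1},\ldots,b_{j,s}$, and form the $s$ points
\[
a\Be_i+\sum_{j\neq i}b_{j,r}\Be_j\in\Z^n\qquad(1\le r\le s).
\]
Do this for all $i$ and $a$, and let $\psi(i,g)$ be the number of times that $g$ is formed for the index $i$. Then $\psi\in E$, $\psi\geq0$, $w^{N\psi}=w'$ and $s_i^{N\psi}=s_i^\phi$. So $\theta(N\psi)=\theta(\phi)$, and $p^{N\psi}=p^\phi$ by \eqref{eq:marginals} and \eqref{eq:gauge}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}

Assume (ii). Sorting the staircases in $\Omega_{ij}$ through the origin by their incoming step, or by their outgoing step, gives
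\[
U_{ij}\sqcup U_{ji}=(\Be_j+U_{ij})\sqcup(\Be_i+U_{ji}).
\]
Moreover, $\Be_k$ acts trivially on $\Omega_{ij}$ for $k\neq i,j$. So the tuple with $i$th entry $z(U_{ij})$, $j$th entry $z(U_{ji})$ and all other entries $1$ is a rank two solution whose scalars $\la$ all equal $1$. The tuple $y$ is a product of rank two solutions, one for each entry, and $\la_{ij}(y)=\mu_{ij}\mu_{ji}$. Hence $p$ is a product of rank two solutions in $S$. The equations \eqref{eq:cons} hold in $S$, and therefore in $R$.

Assume (i), and suppose first that all $\mu_{ij}=1$. The extension we construct is modelled on Cox rings \cite{ADHL2015}. Let $P=\theta(E)\subseteq F$. We draw three consequences from Lemma \ref{lem:key}.
\begin{enumerate}[(1)]
\item \emph{The rule $\rho(\theta(\phi))=p^\phi$ defines an equivariant homomorphism from $P$ to the central units of $Q$.} Indeed, if $\theta(\phi)=0$, the lemma with $N=1$ gives $\psi\geq0$ with $\theta(\psi)=0$. Since the $U_i$ are nonempty, $\psi=0$, and so $p^\phi=1$.
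\item \emph{If $f\in P$ and $f\geq0$, then $\rho(f)\in R$.} Indeed, $\rho(f)=p^\psi$ for some $\psi\geq0$.
\item \emph{The group $F/P$ is torsion-free.} Indeed, suppose $Nf=\theta(\phi)$, and choose $\phi_0\in E$ with $\phi+N\phi_0\geq0$. The lemma applies to $\phi+N\phi_0$ and gives $f+\theta(\phi_0)=\theta(\psi)$. So $f\in P$.
\end{enumerate}

Let $\Z[F]$ be the group ring, with basis $z^f$, $f\in F$. By (1), $Q$ is an algebra over $\Z[P]$, and $\Z^n$ acts diagonally on the ring
\[
T=Q\otimes_{\Z[P]}\Z[F].
\]
This ring is graded by $F/P$. Since $\Z[F]$ is free over $\Z[P]$ on a set of coset representatives, the component of degree $f+P$ is a free $Q$-module on the central unit $z^f$. In particular the component of degree zero is $Q$. Put
\[
S=\sum_{f\in F,\ f\geq0}Rz^f\subseteq T.
\]
This is a $\Z^n$-stable graded subalgebra. Its degree zero component is the sum of the $R\rho(f)$ over the nonnegative $f\in P$, which is $R$ by (2). The sum of the other components is a $\Z^n$-stable bimodule complement. So $S$ is a split extension. The map $z(U)=z^{1_U}$ is a staircase weight in $S$, and
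\[
\prod_{j\neq i}z(U_{ij})=z(U_i)=\rho(1_{U_i})=p_i.
\]
If $R$ is commutative, then so is $S$. If $R$ is a domain, then the product of two nonzero homogeneous elements of $T$ is nonzero. By (3) the group $F/P$ admits a total order, so comparing leading terms shows that $T$ and $S$ are domains.

For general $\mu$, adjoin central variables to form $R_1=R[y_1^{\pm1},\ldots,y_n^{\pm1}]$, with $\si_i(y_i)=y_i$ and $\si_j(y_i)=\mu_{ij}y_i$ for $j\neq i$. This is a split extension of $R$, and it is commutative, or a domain, if $R$ is. The tuple $(p_i/y_i)$ satisfies \eqref{eq:cons} with all parameters equal to $1$. Apply the previous case to it. A split extension of $R_1$ is a split extension of $R$, so (ii) follows. \qed

\section{The classification}\label{sec:main}

The following statement collects what has been proved.

\begin{MainTheorem}
Let $R\supseteq\K$ be a $\K$-algebra with commuting $\K$-algebra automorphisms $\si_1,\ldots,\si_n$, where $n\geq2$. Let $p$ denote a tuple of regular central elements of $R$.
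\begin{enumerate}[{\rm (a)}]
\item The tuple $p$ satisfies \eqref{eq:cons} if and only if it has the form \eqref{eq:weight} in a split extension of $R$. It is then a product of rank two solutions in that extension.
\item If $R$ is a Krull domain and $p$ satisfies \eqref{eq:binary}, then $\dv p=L(\CV)$ for a unique positive vertex datum $\CV$, and \eqref{eq:ternary} holds up to a sign.
\item Let $R$ be a UFD with $R^\times=\K^\times$, for example a polynomial ring over any field $\K$. Then every positive vertex datum arises in {\rm (b)}, from a tuple $p$ that is unique up to scalars, and \eqref{eq:binary} implies \eqref{eq:ternary}. The graded isomorphism classes of regular consistent TGWAs of rank $n$ over $R$ correspond bijectively to the $\Aut_\K(R)$-orbits of triples $\big(\si,\CV,(\mu_{ij})_{i<j}\big)$.
\item Let $R$ be a Laurent polynomial ring over any field $\K$. Then the solutions in $R$, up to scalars, correspond bijectively to the pairs $(\CV,v)$ with $\CV$ positive and $v_i\in C(L_i(\CV))$, such that \eqref{eq:linear} holds and all the signs \eqref{eq:sign} equal $1$. The graded isomorphism classes are those described in Theorem \ref{thm:laurent}.
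\end{enumerate}
\end{MainTheorem}

\begin{proof}
Part (a) is Theorem \ref{thm:general}. Part (b) follows from Theorem \ref{thm:vertex} and Lemma \ref{lem:sign}. Part (c) is Theorem \ref{thm:ufd} together with Corollary \ref{cor:classes}, and part (d) is Theorem \ref{thm:laurent}.
\end{proof}

\subsection{Examples}

The first two examples illustrate positive characteristic and roots of unity. The last two show that the hypotheses in (c) and the extension in (a) are needed.

\begin{Example}\label{ex:charp}
Let $\K$ be a field of characteristic $\ell>0$. Let $\al_1,\al_2\in\K$ be linearly independent over $\mathbb F_\ell$, and put $\al_3=-\al_1-\al_2$. On $R=\K[u]$ let $\si_i(u)=u-\al_i$. The orbit $\CO$ of the prime $(u)$ has $\ell^2$ elements, and no $\si_i$ fixes any of them. For $\{i,j,k\}=\{1,2,3\}$, the polynomial $f_k=u^\ell-\al_k^{\ell-1}u$ defines a vertex of $\Gamma_{ij}(\CO)$. Since $\si_i\si_j=\si_k^{-1}$ fixes $f_k$, this vertex lies on a cycle with one arrow of each type. One such cycle in each of the three tori gives the solution
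\[
p=\big(f_3\,\si_1(f_2),\ f_1\,\si_2(f_3),\ f_2\,\si_3(f_1)\big),\qquad\la_{ij}(p)=1.
\]
All three pairs of indices interact on the single orbit $\CO$. So the bound of two indices per orbit in \cite[Theorem 4.4]{HR2020} fails in every positive characteristic.
\end{Example}

\begin{Example}
Let $R=\C[u^{\pm1}]$ and $\si_i(u)=q_iu$, with $(q_1,q_2,q_3)=(q,q^{-1},\zeta)$. Here $q$ is not a root of unity and $\zeta$ has order $N$. Every orbit falls under Proposition \ref{prop:orbits}(c). The vertices of $\Gamma_{12}$ are the divisors of the polynomials $u^N-a$, $a\in\C^\times$, and every cycle has length two. By Corollary \ref{cor:quantum}, the solutions in $R$ are, up to scalars,
\[
p=\big(u^{d_1}f(u^N),\ u^{d_2}f(q^{-N}u^N),\ u^{d_3}\big),
\]
where $f$ is a nonzero polynomial and $d_i\in\Z$. They have $\la_{ij}(p)=q_j^{d_i}q_i^{d_j}$.
\end{Example}

\begin{Example}\label{ex:sign}
Futorny and Hartwig \cite{FH2012a} found a binary solution in six Laurent variables that violates the ternary equation. One variable suffices for some $\mu$, and two suffice for $\mu=1$. Let $\iota=\sqrt{-1}$, and on $\C[u^{\pm1}]$ take
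\begin{gather*}
\si_1(u)=-u^{-1},\qquad\si_2(u)=-u,\qquad\si_3(u)=u^{-1},\\
p=\big(1+u,\ u^{-1}(u-1)(u-\iota),\ 1+\iota u^{-1}\big).
\end{gather*}
Then
\begin{align*}
\Delta_2p_1&=\frac{1-u}{1+u},&\Delta_3p_1&=u^{-1},&\Delta_3p_2&=\iota\,\frac{u+\iota}{u-\iota},\\
\Delta_1p_2&=\iota\,\frac{1+u}{1-u},&\Delta_1p_3&=-\iota u,&\Delta_2p_3&=\frac{u-\iota}{u+\iota}.
\end{align*}
So $p$ is a binary solution with $(\la_{12},\la_{13},\la_{23})=(\iota,-\iota,\iota)$, while $\ep_{123}(p)=\Delta_2(u^{-1})=-1$.

Now adjoin a variable $s$ with $\si_1(s)=\si_3(s)=\zeta s$ and $\si_2(s)=-\zeta s$, where $\zeta^2=\iota$. The tuple $(sp_1,sp_2,sp_3)$ has all $\la_{ij}=1$ and still has sign $-1$. Its entries lie in the stable subring $\C[su,s,su^{-1}]$ of $\C[s^{\pm1},u^{\pm1}]$. This subring is the coordinate ring of a quadric cone. It is normal and noetherian, and its units are scalars. So neither hypothesis in part (c) of the Main Theorem can be dropped.
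\end{Example}

\begin{Example}\label{ex:noproduct}
Let $\K$ be a field, and let $S$ be the Laurent polynomial ring in the six variables $x_{ij}$, where $i\ne j$ lie in $\{1,2,3\}$. Let $\si_i$ exchange $x_{ij}$ and $x_{ji}$ for both $j\neq i$, and fix the other two variables. Let $R\subseteq S$ be the span of the monomials of even total degree. It is itself a Laurent polynomial ring, and $S$ is a split extension of it. The tuple
\[
p=(x_{12}x_{13},\ x_{21}x_{23},\ x_{31}x_{32})
\]
is a solution in $R$, since it is the product of the rank two solutions with entries $x_{ij},x_{ji}$ in $S$.

Suppose that $p$ were a product of rank two solutions in $R$. Grouping the factors by index set gives $p_1=qq'$ with $q,q'\in R^\times$ and $\Delta_3q,\Delta_2q'\in\K^\times$. The exponent vector of the unit $q/x_{12}=x_{13}/q'$ is then fixed by $\si_2$ and $\si_3$. So each $x_{ij}$ has the same exponent in it as $x_{ji}$, and its degree is even. Thus $q$ has odd degree, contradicting $q\in R$.
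\end{Example}

\subsection{The case of translations}

Finally we explain how the classification of \cite{HR2020} is recovered. Let $R=\K[u_1,\ldots,u_m]$ over a field, and let the $\si_i$ be translations. They preserve the homogeneous part of top degree of every polynomial. Hence $\la_{ij}(p)=1$ for every binary solution in $R$, in any characteristic.

Now let the characteristic be zero. Suppose that translation by $N\beta$ fixes a prime $(f)$, where $N\ge1$. Then it fixes $f$, so the polynomial $f(u+t\beta)-f(u)$ in $t$ vanishes on $N\Z$ and is zero. Thus every finite orbit of a subgroup of $\Z^n$ in $\CP$ is a single prime.

Cases (b) and (c) of Proposition \ref{prop:orbits} are then the orbital solutions of \cite{HR2020}: at most two entries are nonconstant, and the other automorphisms fix the orbit pointwise. Case (a) is a prime fixed by all the $\si_i$. Such a prime may divide any number of entries, as in $p=(u,u,u)$ with all $\si_i=\mathrm{id}$. These trivial factors have to be allowed in addition to those listed in the Main Theorem of \cite{HR2020}.

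\begin{thebibliography}{99}

\bibitem{ADHL2015}
I.~Arzhantsev, U.~Derenthal, J.~Hausen and A.~Laface, \emph{Cox Rings}, Cambridge University Press, 2015.

\bibitem{Bav1992}
V.~V. Bavula, \emph{Generalized Weyl algebras and their representations}, Algebra i Analiz 4 (1992), 75--97.

\bibitem{FR2007}
B.~Farkas and Sz.~Gy. R\'ev\'esz, \emph{Decomposition as the sum of invariant functions with respect to commuting transformations}, Aequationes Math. 73 (2007); arXiv:math/0507605.

\bibitem{FH2012a}
V.~Futorny and J.~T. Hartwig, \emph{On the consistency of twisted generalized Weyl algebras}, Proc. Amer. Math. Soc. 140 (2012); arXiv:1103.4374.

\bibitem{FH2012b}
V.~Futorny and J.~T. Hartwig, \emph{Multiparameter twisted Weyl algebras}, J. Algebra 357 (2012); arXiv:1103.5500.

\bibitem{Har2006}
J.~T. Hartwig, \emph{Locally finite simple weight modules over twisted generalized Weyl algebras}, J. Algebra 303 (2006), 42--76.

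\bibitem{Har2018}
J.~T. Hartwig, \emph{Noncommutative fiber products and lattice models}, J. Algebra 508 (2018); arXiv:1612.08125.

\bibitem{HR2016}
J.~T. Hartwig and D.~Rosso, \emph{Cylindrical Dyck paths and the Mazorchuk--Turowska equation}, J. Algebraic Combin. 44 (2016); arXiv:1507.04414.

\bibitem{HR2020}
J.~T. Hartwig and D.~Rosso, \emph{Classification of twisted generalized Weyl algebras over polynomial rings}, arXiv:1903.12105.

\bibitem{HS2016}
J.~T. Hartwig and V.~Serganova, \emph{Twisted generalized Weyl algebras and primitive quotients of enveloping algebras}, Algebr. Represent. Theory 19 (2016); arXiv:1504.05361.

\bibitem{MT1999}
V.~Mazorchuk and L.~Turowska, \emph{Simple weight modules over twisted generalized Weyl algebras}, Comm. Algebra 27 (1999), 2613--2625.

\bibitem{MT2002}
V.~Mazorchuk and L.~Turowska, \emph{$*$-Representations of twisted generalized Weyl constructions}, Algebr. Represent. Theory 5 (2002), 163--186.

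\bibitem{Sch2003}
A.~Schrijver, \emph{Combinatorial Optimization: Polyhedra and Efficiency}, Springer, 2003.

\end{thebibliography}

\end{document}
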